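\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Liouville Type Theorems for Steady-State Navier--Stokes Equations Beyond the Caccioppoli Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A steady Navier--Stokes flow in $\mathbb R^3$ is shown to vanish if the $L_s$ mean oscillation of its potential over concentric balls grows more slowly than an explicit power of the radius. We improve the admissible power for $2<s<6$ and, for decaying flows with finite Dirichlet integral, reach all $s>11/7$. The main tool is an inequality which uses the sign of the head pressure to restrict concentration of the flow on thin sets.
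\end{abstract}

\section{Introduction}

We study smooth solutions of the stationary Navier--Stokes system
\begin{equation}\label{nse}
u\cdot\nabla u-\Delta u=-\nabla p,\qquad \dv u=0\qquad\text{in }\mathbb R^3 .
\end{equation}
Write $u=\dv V$ with a matrix field $V\in L_{s,\rm loc}$. This includes the case $u=\rot\omega$. The question is for which $s$ and $\alpha$ the condition
\begin{equation}\label{osc}
\sup_{R\ge1}R^{-\alpha}\Big(\frac1{|B(R)|}\int_{B(R)}|V-[V]_{B(R)}|^s\,dx\Big)^{1/s}<\infty
\end{equation}
forces $u\equiv0$. Here $B(R)$ is the ball of radius $R$ centred at the origin, and $[\,\cdot\,]_{B(R)}$ is the mean over it.

For $u=\rot\omega$, Seregin \cite{Ser} obtained this conclusion when $s>3$ and $\alpha<\frac{s-3}{6(s-1)}$ (his $\alpha$ has the opposite sign). Chae and Wolf \cite{CW19} extended it to
\[
s>3,\qquad \alpha\le\min\Big\{\frac13-\frac1s,\ \frac16\Big\},
\]
and Bang and Yang \cite{BY} gained a logarithmic factor for skew-symmetric $V$. These proofs rest on Caccioppoli type inequalities. As a preliminary step we prove such an inequality, which yields $\alpha<\frac14-\frac1{2s}$ for $2<s\le6$. Our purpose is to go past that exponent for $s<4$ by a global argument. Put
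\[
a(s)=\frac14-\frac1{2s}+\frac{16-s^2}{4s(28-s)}=\frac{15s-s^2-20}{2s(28-s)} .
\]

\begin{theorem}\label{th1}
Let $u$ be a smooth solution of \eqref{nse} satisfying \eqref{osc} with
\[
\alpha<\begin{cases}
\frac12-\frac1s,& 2<s\le\frac{12}5,\\[2pt]
a(s),&\frac{12}5\le s\le4,\\[2pt]
\frac14-\frac1{2s},&4\le s<6 .
\end{cases}
\]
Then $u\equiv0$.
\end{theorem}

\begin{remark}
No boundedness, decay or finite energy is assumed. The threshold is continuous, and equals $1/12$, $8/75$, $1/8$ at $s=12/5$, $3$, $4$. It exceeds the exponent given by the Caccioppoli inequality for all $2<s<4$, and is twice that exponent for $s\le12/5$.
\end{remark}

In Leray's version of the Liouville problem one assumes
\begin{equation}\label{D}
\int_{\mathbb R^3}|\nabla u|^2dx<\infty,\qquad u(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
In this class the method continues to work at and below $s=2$.

\begin{theorem}\label{th2}
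Let $u$ be a smooth solution of \eqref{nse}, \eqref{D} satisfying \eqref{osc} with
\[
\alpha<\begin{cases}
\frac{7s-11}{26s},&\frac{11}7<s\le2,\\[2pt]
a(s),&2\le s\le\frac{12}5 .
\end{cases}
\]
Then $u\equiv0$. In particular, any $\alpha<3/52$ is allowed for $s=2$.
\end{theorem}

\begin{remark}
We do not claim that these thresholds are optimal. We do not improve the exponent $1/6$ for $s\ge6$, and we do not decide whether \eqref{D} alone implies $u\equiv0$.
\end{remark}

Here is the idea, in heuristic terms. A jet of unit length, radius $\ell$ and speed $\ell^{-2}$ has Dirichlet integral of order $\ell^{-4}$ and a potential of $L_s$ norm $\ell^{2/s-1}$. This is exactly the balance in the Caccioppoli inequality. For entire solutions, however, we show that the head pressure $p+|u|^2/2$ is nonpositive. We then test the momentum equation with $x-Y(x)$, where $Y$ is a contraction that is close to the identity and nearly of rank one on a given thin set. It follows that a flow concentrated on such a set has small head pressure there, and small velocity along the set. This limits the energy it can transport.

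Under \eqref{D}, Coiculescu and Yang \cite{CY} allow any $s\ge1$ and $\alpha<1/9$, but require the oscillation bound uniformly over all centres. Condition \eqref{osc} involves one centre only. For criteria in terms of velocity or vorticity, see \cite{Galdi,CW16,ChoY,Wu,Zhang}.

Several ingredients are borrowed. The selection of good spheres is used for scalar equations in \cite{BS,AD}. The maximum principle for the head pressure is classical \cite{GW}, and its equation is tested with functions of the head pressure in \cite{CW16,BY}. The weighted identity in Lemma \ref{head} is of the kind used in \cite{FR,SS}, and \eqref{point} adapts the pointwise interpolation of \cite{MS}. The construction of $Y$ starts from the transport proof of the isoperimetric inequality, see \cite{Vil}. It is related in spirit to Serre's estimates for divergence free tensors \cite{Serre} and to Bate's Lipschitz perturbations \cite{Bate}.

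\section{Proof of Main Results}

We may assume $\alpha>0$. For $R\ge2$ let
\[
v(x)=Ru(Rx),\quad \pi(x)=R^2p(Rx),\quad \zeta=\rot v,\quad q=-\pi-\tfrac12|v|^2 .
\]
The pair $(v,\pi)$ solves \eqref{nse}. Consequently
\begin{gather}
-\Delta q+v\cdot\nabla q=|\zeta|^2,\label{qeq}\\
\int_{B(r)}|\nabla v|^2=\int_{\partial B(r)}(v\cdot\partial_\nu v+q\,v\cdot\nu).\label{energy}
\end{gather}

We use the interior estimates for the Stokes system $-\Delta v+\nabla\pi=f$, $\dv v=0$, see \cite{ST}. For $1<l<\infty$,
\begin{align}
\|\nabla^2v\|_{l,B(1)}+\|\nabla\pi\|_{l,B(1)}&\le c(\|f\|_{l,B(2)}+\|v\|_{l,B(2)}),\label{st1}\\
\|\pi-[\pi]_{B(1)}\|_{l,B(1)}&\le c(\|\Phi\|_{l,B(2)}+\|v\|_{l,B(2)})\quad\text{if }f=\dv\Phi.\label{st2}
\end{align}
Given finitely many nonnegative functions on a shell $r_1<|x|<r_2$, Chebyshev's inequality provides a sphere in the shell on which the integral of each is at most $c/(r_2-r_1)$ times its integral over the shell. We call it a \emph{good sphere}.

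Condition \eqref{osc} gives a smooth field $\psi$ in $B(20)$ with
\begin{equation}\label{psi}
\rot\psi=v,\qquad\dv\psi=0,\qquad\|\psi\|_{s,B(20)}\le cR^\alpha .
\end{equation}
Indeed, $v=\dv U$ with $\|U\|_{s,B(50)}\le cR^\alpha$. Take $\varphi\in C_0^\infty(B(50))$ equal to one in $B(40)$, and let $w=(-\Delta)^{-1}(\varphi v)$. Since $\varphi v=\dv(\varphi U)-U\nabla\varphi$, we have $\|\nabla w\|_{s,B(50)}\le cR^\alpha$. In $B(40)$ the function $g=-\dv w$ is harmonic and $v=\rot\rot w+\nabla g$. Hence $\psi=\rot w+\nabla G\times x$, where $G(x)=\int_0^1g(\tau x)\,d\tau$, satisfies \eqref{psi}.

\subsection{Caccioppoli Type Inequality}

\begin{lemma}\label{cacc}
If $2<s\le6$, $M\ge1$ and $\|\psi\|_{s,B(2)}\le M$, then
\[
\|v\|^2_{W^1_2(B(1))}\le c(s)M^{\frac{4s}{s-2}} .
\]
\end{lemma}

\begin{proof}
Let $X(r)=M+\|v\|_{W^1_2(B(r))}$. Fix $1\le\varrho<r\le2$ and let $r_1<r_2$ trisect $[\varrho,r]$. Write $X=X(r)$, and let $C$ denote constants of the form $c(r-\varrho)^{-N}$, with $c,N$ depending only on $s$. Put
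\[
\frac1l=\frac34+\frac1{2s},\qquad\theta=\frac{6-s}{2(s+2)}\in\Big[0,\frac12\Big).
\]
Since $-\Delta\psi=\zeta$, we have $\|\psi\|_{W^2_2(B(r_2))}\le CX$. The Gagliardo--Nirenberg inequality gives $\|v\|_{4s/(s+2),B(r_2)}\le C(MX)^{1/2}$. By H\"older's inequality and \eqref{st1}, rescaled to a covering by small balls,
\[
\big\||v||\nabla v|\big\|_{l,B(r_1)}+\|\nabla q\|_{l,B(r_1)}\le CM^{1/2}X^{3/2}.
\]
Choose a good sphere $\Sigma$, with radius in $(\varrho,r_1)$, on which this bound and the $L_s$ and $W^2_2$ bounds for $\psi$ persist up to a factor $C$. As $1/l'=(1-\theta)/s-\theta/2$, the two-dimensional Gagliardo--Nirenberg inequality gives $\|\psi\|_{l',\Sigma}\le CM^{1-\theta}X^\theta$.

Now insert $\int_\Sigma q\,v\cdot\nu=-\int_\Sigma(\nabla q\times\psi)\cdot\nu$ into \eqref{energy}. Since $X\ge M\ge1$, we obtain
\[
X(\varrho)^2\le CM^{\frac32-\theta}X(r)^{\frac32+\theta}\le\tfrac12X(r)^2+CM^{\frac{4s}{s-2}} .
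\]
The standard iteration lemma \cite[Ch.~V, Lemma 3.1]{Gia} removes the first term on the right.
\end{proof}

\subsection{Sign of the Head Pressure}

From here to the end of Section \ref{secgrowth} we assume that, for some $0<\eta\le1$,
\begin{equation}\label{A}
\|v\|_{W^1_2(B(1))}^2\le cR^{2-\eta}\qquad(R\ge2).
\end{equation}
We write $f\preceq g$ if for every $\varepsilon>0$ one has $f\le c_\varepsilon R^\varepsilon g$ for all large $R$. A \emph{power} is a function $R^\kappa$ with fixed real $\kappa$. Between powers, $\preceq$ is the same as $\le$. A bound for $v$, $\pi$ or $q$ by a power in one fixed ball holds in every fixed ball, since $R$ may be replaced by a multiple of $R$.

Let $K$ and $E$ be the least powers such that
\[
1+\|v\|_{2,B(1)}^2\preceq K,\qquad1+\|v\|^2_{W^1_2(B(1))}\preceq E .
\]
Then $1\le K\le E\le R^{2-\eta}$. We have $\int_{B(1)}|\nabla v|^2=R\int_{B(R)}|\nabla u|^2$, and \eqref{A} excludes nonzero constants. Therefore
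\begin{equation}\label{goal}
E<R\quad\Longrightarrow\quad u\equiv0 .
\end{equation}

We shall use the tensor
\begin{equation}\label{stress}
A=-\pi\mathbb I-v\otimes v=q\mathbb I+\tfrac12|v|^2O,\qquad\dv A=\rot\zeta .
\end{equation}
Here $O=\mathbb I-2v\otimes v/|v|^2$ is a reflection, so $\tr O=1$. Where $v=0$, take any reflection.

Also, if $f$ is smooth and divergence free, and $\chi_\rho$ is a standard radial mollifier supported in $B(\rho)$, then
\begin{equation}\label{BS}
|f(x)|\le|\chi_\rho*f(x)|+c\int_{B(x,\rho)}\frac{|\rot f(y)|}{|x-y|^2}\,dy .
\end{equation}
Indeed, $f-\chi_\rho*f=(\Gamma-\chi_\rho*\Gamma)*\rot\rot f$, where $\Gamma$ is the Newtonian kernel. The kernel in brackets vanishes outside $B(\rho)$, and its gradient is at most $c|x|^{-2}$.

\begin{lemma}\label{head}
The additive constant in $p$ can be chosen so that $q\ge0$ in $\mathbb R^3$ and, for some $N$ and every fixed $r$,
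\begin{equation}\label{poly}
\sup_{B(r)}(|v|+|\nabla v|+q)\le c_rR^N,\qquad\int_{B(r)}q\preceq K .
\end{equation}
Moreover, for $r\le18$,
\begin{equation}\label{sup}
\|\psi\|_{\infty,B(r)}\preceq\|\psi\|_{1,B(r+1)}+K^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{st1} with $f=-v\cdot\nabla v$ and $l=3/2,\,2,\,6$ in turn. This bounds $|v|$, $|\nabla v|$ and the oscillation of $\pi$ on fixed balls by a power. Then \eqref{st2}, with $l$ arbitrarily close to $1$, gives $\|\pi-[\pi]_{B(1)}\|_{1,B(1)}\preceq K$. Hence
\[
|[p]_{B(R')}-[p]_{B(R)}|\preceq KR^{-2}\le R^{-\eta}\qquad(R/2\le R'\le R).
\]
So the means of $p$ converge as $R\to\infty$, and we normalise their limit to be zero. Summation over dyadic radii gives $\|\pi\|_{1,B(1)}\preceq K$, and \eqref{poly} follows.

Next use $-\Delta\pi=\partial_iv_j\partial_jv_i$, \eqref{A} and \eqref{poly}. For a small $\varepsilon>0$,
\[
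\|\pi\|_{W^2_{1+\varepsilon}(B(1))}+\|v\|^2_{W^1_{2+\varepsilon}(B(1))}\le cR^{2-\eta/2}.
\]
In two dimensions both spaces embed into $L_\infty$. Thus $|q|\le cR^{2-\eta/2}$ on a good sphere with radius in $(1/2,1)$. By \eqref{qeq} and the maximum principle, $p+|u|^2/2\le cR^{-\eta/2}$ in $B(R/2)$. Letting $R\to\infty$ gives $q\ge0$.

Finally, let $y\in B(18)$, $0<\rho\le1$ and $g(x)=(|x-y|^2+\rho^2)^{1/2}$. Then $\Delta g>0$ and
\[
A:\nabla^2g=q\Delta g+\frac{\rho^2|v|^2}{2g^3}+\frac{(v\cdot(x-y))^2}{g^3}.
\]
By \eqref{stress}, $\int A:\nabla^2(\varphi g)=0$ for a cut-off $\varphi\in C_0^\infty(B(y,2))$ equal to one in $B(y,1)$. Hence $\rho^{-1}\int_{B(y,\rho)}|v|^2\preceq K$, uniformly in $y$ and $\rho$. Apply \eqref{BS} to $\psi$ with radius one. Each dyadic shell with radius between $R^{-N}$ and $1$ contributes $\preceq K^{1/2}$, and the remaining ball contributes $O(1)$. This proves \eqref{sup}.
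\end{proof}

\subsection{Contraction of Thin Sets}

\begin{lemma}\label{convex}
Let $G\subset\mathbb R^n$ be a finite union of balls $B(x_j,r_j)$, and let $d=2(\sum r_j^n)^{1/n}$. There is a smooth function $f$ such that
\[
0\le\nabla^2f\le\mathbb I,\quad|\nabla f|\le d\quad\text{in }\mathbb R^n,\qquad\Delta f\ge\tfrac12\quad\text{in }G .
\]
\end{lemma}

\begin{proof}
Fix new centres $y=(y_j)$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil}, the gradient of a convex function transports Lebesgue measure on $\bigcup B(y_j,2r_j)$ to Lebesgue measure on the centred ball of the same volume. Its Aleksandrov Hessian has determinant one almost everywhere in the union. The target ball has radius at most $d$, so the function can be taken $d$-Lipschitz on $\mathbb R^n$. By the arithmetic--geometric mean inequality, its distributional Laplacian is at least $n$ in the union.

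After mollification, the Laplacian is at least $n$ in $\bigcup B(y_j',r_j)$ for all $y'$ near $y$. A partition of unity in $y$ therefore gives smooth, convex, $d$-Lipschitz functions $F_y$, depending continuously on $y$, with $\Delta F_y\ge n$ in $\bigcup B(y_j,r_j)$.

The map $g_y=({\rm id}+\nabla F_y)^{-1}$ is smooth, $1$-Lipschitz and continuous in $y$, and $|g_y(x)-x|\le d$. Brouwer's theorem on $\prod_j\overline B(x_j,d)$ gives $y$ with $g_y(x_j)=y_j$ for all $j$. For this $y$ we have $g_y(G)\subset\bigcup B(y_j,r_j)$. Put
\[
f(x)=\min_z\big(F_y(z)+\tfrac12|x-z|^2\big).
\]
Then $\nabla f(x)=x-g_y(x)$ and $\nabla^2f=\mathbb I-(\mathbb I+(\nabla^2F_y)\circ g_y)^{-1}$. In $G$ the matrix $(\nabla^2F_y)\circ g_y$ has an eigenvalue at least $1$, so $\nabla^2f$ has an eigenvalue at least $1/2$.
\end{proof}

\begin{lemma}\label{collapse}
Let $S,F\subset\mathbb R^3$ be finite, possibly empty, unions of balls with radii $r_j$ and $\rho_j$ respectively. Put
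\[
d=\Big(\sum r_j^2\Big)^{1/2}+\Big(\sum\rho_j^3\Big)^{1/3}.
\]
For every $T\ge1$ there is a smooth map $Y:\mathbb R^3\to\mathbb R^3$ with $|Y(x)-x|\le cTd$, whose differential $Z$ satisfies
\begin{equation}\label{sym}
|Z\xi-\xi|^2\le2T(|\xi|^2-|Z\xi|^2)\qquad(\xi\in\mathbb R^3).
\end{equation}
The singular values $1\ge\sigma_1\ge\sigma_2\ge\sigma_3$ of $Z$ obey $\sigma_2\le e^{-T/4}$ in $S$ and $\sigma_3\le e^{-T/6}$ in $F$.
\end{lemma}

\begin{proof}
We construct $1$-Lipschitz maps $Y_\tau$, $0\le\tau\le T$, starting from the identity. Suppose $Y_{\tau_0}$ is known. Move the centres of all balls by $Y_{\tau_0}$ and double their radii, obtaining sets $S'$ and $F'$. Let $f_0$ be given by Lemma \ref{convex} for $F'$. For $j=1,2,3$, let $f_j$ be given by that lemma, with $n=2$, for the projection of $S'$ along the $x_j$ axis. We regard $f_j$ as a function on $\mathbb R^3$ independent of $x_j$.

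The sum $f=f_0+\dots+f_3$ satisfies $|\nabla f|\le cd$ and $0\le\nabla^2f\le4\mathbb I$. Solve $\partial_\tau Y_\tau=-\nabla f(Y_\tau)$ for a time $\min_j\{r_j,\rho_j\}/(cd)$. By convexity, $Y_\tau$ remains $1$-Lipschitz. During this step $Y_\tau(S)\subset S'$ and $Y_\tau(F)\subset F'$. After finitely many steps we reach $Y=Y_T$.

Along a trajectory, $\partial_\tau Z_\tau=-HZ_\tau$ with $H=\nabla^2f(Y_\tau)$. Hence
\[
|Z\xi-\xi|^2\le T\int_0^T|HZ_\tau\xi|^2d\tau\le4T\int_0^TZ_\tau\xi\cdot HZ_\tau\xi\,d\tau=2T(|\xi|^2-|Z\xi|^2).
\]
On trajectories starting in $F$ we have $\tr H\ge1/2$, so $\sigma_1\sigma_2\sigma_3\le e^{-T/2}$. On trajectories starting in $S$, every unit vector $b$ satisfies
\[
\tr H-b\cdot Hb\ge\sum_{j=1}^3b_j^2\,\Delta f_j\ge\tfrac12 .
\]
The vector $w=Z_\tau\xi\times Z_\tau\xi'$ solves $\partial_\tau w=-((\tr H)\mathbb I-H)w$. Thus $\sigma_1\sigma_2\le e^{-T/2}$ in $S$.
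\end{proof}

The next inequality is the key step.

\begin{lemma}\label{key}
Take $T=12\log R$ in Lemma \ref{collapse}. Then, uniformly in $S$ and $F$,
\[
\int_{B(4)}\big(q\mathbf 1_{S\cup F}+|Zv|^2\big)\preceq1+Kd+\int_{B(5)\setminus S}|v|^2+(1+d)\|\zeta\|_{1,B(5)} .
\]
\end{lemma}

\begin{proof}
Let $X(x)=x-Y(x)$. By \eqref{stress},
\[
A:\nabla X=q(3-\tr Z)+\tfrac12|v|^2(1-O:Z).
\]
Since $q\ge0$, the first term is at least $q(1-\sigma_3)\ge\frac12q\mathbf 1_{S\cup F}$. The second term is everywhere at least $-|v|^2$.

At a point of $S$, choose a unit vector $b$ with $|Zb|=\sigma_1$. Since $\sigma_2\le R^{-3}$,
\[
O:Z\le Ob\cdot Zb+2R^{-3},\qquad|Zv|^2\le(b\cdot v)^2+R^{-6}|v|^2 .
\]
If $v\ne0$, then \eqref{sym} gives
\[
2(1-Ob\cdot Zb)=|Zb-Ob|^2+1-|Zb|^2\ge\frac{|b-Ob|^2}{4T}=\frac{(b\cdot v)^2}{T|v|^2}.
\]
Altogether, at every point,
\[
A:\nabla X\ge\tfrac12q\mathbf 1_{S\cup F}+\frac{|Zv|^2}{4T}-2|v|^2\big(\mathbf 1_{\mathbb R^3\setminus S}+R^{-3}\big).
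\]
For a cut-off $\varphi\in C_0^\infty(B(5))$ equal to one in $B(4)$, \eqref{stress} yields
\[
\int\varphi\,A:\nabla X=-\int X\cdot A\nabla\varphi-\int\zeta\cdot\rot(\varphi X).
\]
It remains to use $|X|\le cTd$, $|\nabla X|\le c$ and $\|A\|_{1,B(5)}\preceq K\le R^2$.
\end{proof}

\subsection{Growth of the Dirichlet Integral}\label{secgrowth}

\begin{prop}\label{main}
Assume \eqref{A}. Let $2\le s<4$, and let $M\ge1$ be a power with $\|\psi\|_{s,B(18)}\preceq M$. Then $K\le M^k$ and $E\le M^{2\beta}$, where
\[
k=\frac{2s(16-s)}{15s-s^2-20},\qquad\beta=\frac{s(28-s)}{15s-s^2-20}=\frac1{2a(s)} .
\]
\end{prop}

We keep these assumptions throughout the subsection. Put $Q=1+q$ and $\gamma=1-2/s\in[0,1/2)$. Call a power $I\ge1$ \emph{admissible} if
\[
\int_FQ\preceq I+K|F|^{1/3}
\]
uniformly over measurable $F\subset B(1)$. The same bound then holds in every fixed ball. The power $K$ is admissible, and the admissible exponents form a closed half-line. Taking a level set for $F$, we find that an admissible $I$ satisfies, uniformly in $\tau\ge1$,
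\begin{equation}\label{dist}
|B(7)\cap\{Q\ge\tau\}|\preceq\mu(\tau):=I/\tau+\min\{1,(K/\tau)^{3/2}\}.
\end{equation}

\begin{lemma}\label{split}
Let $I\le K$ be admissible and let $m\le(I/K)^3$ be a power. Put
\[
t=I/m,\qquad h=Mm^{1-1/s},\qquad J=M^2\big(K^{1/2}+t^{1/2}m^\gamma\big).
\]
Then
\begin{equation}\label{low}
\begin{gathered}
\big\||\zeta|+|\nabla\sqrt Q|\big\|_{s',B(6)\cap\{Q\le t\}}\preceq J/M,\\
\|\zeta\|_{1,B(6)}\preceq J,\qquad\int_{B(6)\cap\{Q>t\}}Q\preceq I .
\end{gathered}
\end{equation}
Moreover, there is a finite union $S$ of balls with $\sum r_j^2\preceq h$ and
\begin{equation}\label{off}
\int_{B(5)\setminus S}|v|^2\preceq J+(IJ^s)^{\frac1{s+1}} .
\end{equation}
\end{lemma}

\begin{proof}
The restriction on $m$ gives $(K/t)^{3/2}\le m$. Hence $\mu(\tau)\le2I/\tau$ for $\tau\ge t$. Admissibility now gives the last bound in \eqref{low}.

For $\tau\ge1$ and $0<\varepsilon<1$, let $g(Q)=Q^{-\varepsilon}(1+Q/\tau)^{-1}$. Then $-g'\ge\varepsilon g/Q$ and $Qg\le\min\{Q,\tau\}$. Test \eqref{qeq} with $g(Q)\varphi^2$, where $\varphi\in C_0^\infty(B(7))$ equals one in $B(6)$. Using $v=\rot\psi$, we get
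\[
\int\varphi^2\big(g|\zeta|^2-g'|\nabla Q|^2\big)=\int g\,\nabla Q\cdot\nabla\varphi^2+\int g\,\psi\cdot(\nabla\varphi^2\times\nabla Q).
\]
Write $\Xi=|\zeta|+|\nabla\sqrt Q|$. By Young's inequality,
\[
\int_{B(6)}g\,\Xi^2\le c_\varepsilon\int_{B(7)}(1+|\psi|)^2\min\{Q,\tau\}.
\]
By \eqref{poly}, only $O(\log R)$ dyadic levels of $Q$ occur. Apply H\"older's inequality and \eqref{dist} on each level below $\tau$ and on $\{Q\ge\tau\}$. Since $\tau\mu(\tau)^\gamma$ is nondecreasing, the last integral is $\preceq M^2\tau\mu(\tau)^\gamma$.

On $L_\tau=B(6)\cap\{\tau\le Q<2\tau\}$ we have $g\ge cR^{-N\varepsilon}$, and $\varepsilon$ is arbitrary. So $\|\Xi\|_{2,L_\tau}^2\preceq M^2\tau\mu(\tau)^\gamma$, and H\"older's inequality gives
\[
\|\Xi\|_{s',L_\tau}\preceq M\tau^{1/2}\mu(\tau)^\gamma,\qquad\|\Xi\|_{1,L_\tau}\preceq M\tau^{1/2}\mu(\tau)^{\frac{1+\gamma}2}.
\]
The function $\tau^{1/2}(I/\tau)^\gamma$ increases. The function $\tau^{1/2}\min\{1,K/\tau\}^{3\gamma/2}$ increases up to $K$ and is monotone afterwards. Hence $\tau^{1/2}\mu(\tau)^\gamma\le cJ/M^2$ for $\tau\le t$. Summing over levels proves the first bound in \eqref{low}.

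Let $\zeta_1$ and $\zeta_2$ be the restrictions of $|\zeta|$ to $B(6)\cap\{Q\le t\}$ and $B(6)\cap\{Q>t\}$, extended by zero. Summing over $\tau=2^jt$, $j\ge0$, gives
\[
\|\zeta_2\|_1\preceq t^{1/2}h\le J .
\]
This completes the proof of \eqref{low}.

Consider all balls $B(x,\rho)$ with $x\in B(5)$, $\rho\le1$ and $\int_{B(x,\rho)}\zeta_2>t^{1/2}\rho^2$. Their radii are at least $cR^{-N}$. By Vitali's lemma they are covered by the fivefold enlargements of a finite disjoint subfamily. Let $S$ be the union of these enlargements. Then $\sum r_j^2\le25t^{-1/2}\|\zeta_2\|_1\preceq h$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and let $\Psi=\mathcal M(|\psi|\mathbf 1_{B(6)})$. For $x\in B(5)\setminus S$ and $0<\rho\le1$, splitting the integral in \eqref{BS} into dyadic shells gives
\[
|v|\le c\big(\Psi/\rho+\rho\,\mathcal M\zeta_1+\min\{\rho\,\mathcal M\zeta_2,\ t^{1/2}\log R\}\big).
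\]
Here radii below $R^{-N}$ are handled by \eqref{poly}. Minimising over $\rho$, we obtain
\begin{equation}\label{point}
|v|^2\preceq\Psi^2+\Psi\,\mathcal M\zeta_1+\min\{\Psi\,\mathcal M\zeta_2,\ t\}\qquad\text{in }B(5)\setminus S .
\end{equation}
By the maximal theorem, the first two terms have integrals $\preceq J$. The same theorem in $L_{1+\varepsilon}$, together with \eqref{poly}, gives $\|\mathcal M\zeta_2\|_{1,B(5)}\preceq t^{1/2}h$. So the integral of the third term is at most
\[
t^{\frac1{s+1}}\int_{B(5)}(\Psi\,\mathcal M\zeta_2)^{\frac s{s+1}}\preceq\big(t\,(Mt^{1/2}h)^s\big)^{\frac1{s+1}}.
\]
Since $t(Mt^{1/2}h)^s=I(M^2t^{1/2}m^\gamma)^s\le IJ^s$, this proves \eqref{off}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Define the power
\[
I_0=\max\big\{(M^{3s}K^{8-2s})^{\frac1{7-s}},\ M^2K^{1/2}\big\}.
\]
We claim that
\begin{equation}\label{claim}
I_0\text{ is admissible}\qquad\text{and}\qquad K^{s+4}\le M^{2s}I_0^6 .
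\end{equation}
If $I_0\ge K$, then $K\le M^{3s/(s-1)}$, so $K^{s-2}\le M^{2s}$ and both assertions follow. In Steps 1 and 2 we therefore assume $I_0<K$. In particular, $M^4<K$.

\smallskip\noindent\emph{Step 1: admissibility.}
Let $I$ be admissible with $I_0\le I\le K$. Define $m$ by
\begin{equation}\label{choice}
h=Mm^{1-1/s}=(I/K)^2 .
\end{equation}
The condition $m\le(I/K)^3$ is equivalent to $(I/K)^{3-s}\le M^s$. This is clear for $s\le3$. For $s>3$, Lemma \ref{cacc} gives $K\le M^{12}$. Then $I/K\ge M^2K^{-1/2}\ge M^{-4}$, and the condition holds because $4(s-3)\le s$.

So Lemma \ref{split} applies. We have $Kh^{1/2}=I$ and
\[
\Big(\frac{M^2t^{1/2}m^\gamma}I\Big)^{2(s-1)}=\frac{M^{3s}K^{8-2s}}{I^{7-s}}\le\Big(\frac{I_0}I\Big)^{7-s}.
\]
In particular, $J\le2I$.

Suppose $I>I_0$, and replace $m$ by $mR^{-\varepsilon}$ with $\varepsilon>0$ small. Then $Kh^{1/2}$ and both terms of $J$ are powers strictly smaller than $I$. A compact set $F\subset B(1)$ of positive measure can be covered by finitely many balls with $\sum\rho_j^3\le c|F|$. Lemmas \ref{key} and \ref{split} give
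\[
\int_FQ\preceq Kh^{1/2}+J+(IJ^s)^{\frac1{s+1}}+K|F|^{1/3}.
\]
By inner regularity this holds for all measurable $F\subset B(1)$. Thus a power smaller than $I$ is admissible. It follows that the least admissible power between $I_0$ and $K$ is $I_0$.

\smallskip\noindent\emph{Step 2: the inequality in \eqref{claim}.}
Take $I=I_0$, $m$ as in \eqref{choice}, and $S$ from Lemma \ref{split}. Apply Lemma \ref{key} with $F=\emptyset$. Then
\[
\int_{B(4)}|Zv|^2\preceq I,\qquad\sup|Y(x)-x|\preceq I/K .
\]
So $|Y(x)-x|\le1$ for large $R$. Let $\varphi=\varphi_0\circ Y$, where $\varphi_0\in C_0^\infty(B(3))$ equals one in $B(2)$. Then $\varphi\in C_0^\infty(B(4))$, $\varphi=1$ in $B(1)$, and
\[
|\nabla\varphi|\le c,\qquad|v\cdot\nabla\varphi|\le c|Zv| .
\]
Test \eqref{qeq} with $Q^{-1/2}\varphi^2$ and absorb the term containing $\nabla Q\cdot\nabla\varphi$. This gives
\[
\int_{B(1)}\frac{|\zeta|^2}{\sqrt Q}\le c\int_{B(4)}\sqrt Q+2\Big|\int\sqrt Q\;v\cdot\nabla\varphi^2\Big| .
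\]
The first term on the right is $\preceq K^{1/2}\le I$. In the second, write $\sqrt Q=\sqrt{\min\{Q,t\}}+(\sqrt Q-\sqrt t)_+$. For the first summand we use $v=\rot\psi$ and integrate by parts. By \eqref{low}, the two contributions are bounded by
\[
c\int_{B(4)\cap\{Q\le t\}}|\psi||\nabla\sqrt Q|+c\int_{B(4)\cap\{Q>t\}}\sqrt Q\,|Zv|\preceq J+I .
\]
Hence $\int_{B(1)}|\zeta|^2Q^{-1/2}\preceq I$.

By \eqref{sup}, $\|\psi\|_{4,B(1)}^4\preceq M^sK^{2-s/2}$. Integrating $|v|^2=v\cdot\rot\psi$ against the square of a cut-off, and splitting at the level $Q=t$, we find
\begin{align*}
\int_{B(1/2)}|v|^2&\le c\int_{B(1)}\big(|\psi|^2+|\psi||\zeta|\big)\\
&\preceq J+\|\psi\|_{4,B(1)}\Big(\int_{B(1)}\frac{|\zeta|^2}{\sqrt Q}\Big)^{\frac12}\Big(\int_{B(1)\cap\{Q>t\}}Q\Big)^{\frac14}\\
&\preceq I+\big(M^sK^{2-s/2}I^3\big)^{1/4}.
\end{align*}
Since $K$ is minimal and $1\le I<K$, we conclude that $K^4\le M^sK^{2-s/2}I^3$. This proves \eqref{claim}.

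\smallskip\noindent\emph{Step 3: the exponents.}
If $I_0^{7-s}=M^{3s}K^{8-2s}$, then \eqref{claim} reads
\[
K^{15s-s^2-20}\le M^{2s(16-s)}.
\]
So $K\le M^k$. As $3s+(8-2s)k=(7-s)\beta$, we get $I_0\le M^\beta$.

If $I_0=M^2K^{1/2}$, then \eqref{claim} gives $K^{s+1}\le M^{2s+12}$, so $I_0\le M^{(3s+8)/(s+1)}$. Again $I_0\le M^\beta$, because
\[
\beta-\frac{3s+8}{s+1}=\frac{2(5-s)(16-s^2)}{(s+1)(15s-s^2-20)}\ge0 .
\]
In both cases $M^\beta$ is admissible. Since $2s+6\beta=(s+4)k$, \eqref{claim} also gives $K\le M^k$ in both cases.

\smallskip\noindent\emph{Step 4: the Dirichlet integral.}
Note that $\beta\le k$ and $5k\le6\beta$. Put $t_0=M^{3k-2\beta}$. By \eqref{dist} with $I=M^\beta$, the set $B(1)\cap\{Q>t_0\}$ has measure $\preceq M^{3(\beta-k)}$. Hence
\[
\int_{B(1)\cap\{Q>t_0\}}q\preceq M^\beta,\qquad\int_{B(1)\cap\{Q\le t_0\}}q|v|\preceq t_0^{1/2}K\le M^{2\beta}.
\]
Choose a sphere $\Sigma$, with radius in $(1/2,1)$, which is good for these two integrands and for $|v|^2$ and $|\nabla v|^2$. The embedding $W^1_{2+\varepsilon}(\Sigma)\subset L_\infty(\Sigma)$ and \eqref{poly} give $\sup_\Sigma|v|\preceq E^{1/2}$. Now \eqref{energy} and the minimality of $E$ imply
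\[
E\le\max\big\{K,\ (KE)^{1/2},\ M^\beta E^{1/2},\ M^{2\beta}\big\}.
\]
Since $K\le M^{2\beta}$, it follows that $E\le M^{2\beta}$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

For $2\le s\le4$, the inequality $a(s)\le\frac12-\frac1s$ holds exactly when $s\ge12/5$. So in all three cases $\alpha<\frac12-\frac1s$, and for $s<4$ also $\alpha<a(s)$. By \eqref{psi} and Lemma \ref{cacc},
\[
\|v\|^2_{W^1_2(B(1))}\le cR^{\frac{4s\alpha}{s-2}}.
\]
The exponent is less than $2$, so \eqref{A} holds. If $s\ge4$, the exponent is less than $1$, so $E<R$. If $2<s<4$, Proposition \ref{main} with $M=R^\alpha$ gives $E\le R^{\alpha/a(s)}<R$. In either case $u\equiv0$ by \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{th2}}

Condition \eqref{D} implies $u\in L_6(\mathbb R^3)$, so \eqref{A} holds with $\eta=1$. For $s\ge2$, Proposition \ref{main} gives $E\le R^{\alpha/a(s)}<R$, and \eqref{goal} applies.

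Let $11/7<s<2$. Interpolation between \eqref{psi} and \eqref{sup} gives
\[
\|\psi\|_{2,B(18)}\preceq M:=\max\big\{R^\alpha,\ R^{s\alpha/2}K^{(2-s)/4}\big\}.
\]
Proposition \ref{main}, with integrability exponent $2$, yields $K\le M^{28/3}$ and $E\le M^{52/3}$. Thus either $M=R^\alpha$ or $M\le R^{s\alpha/2}M^{7(2-s)/3}$. In both cases $M\le R^{3s\alpha/(14s-22)}$. Therefore
\[
E\le R^{\frac{26s\alpha}{7s-11}}<R,
\]
and $u\equiv0$ by \eqref{goal}.\qed

\end{document}
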